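\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rank}{\mathrm{rank}}

\title{Online Node-Weighted Survivable Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the online survivable network design problem, pairs of vertices arrive one at a time, and each pair must be joined at once by a requested number of disjoint paths, at most $k$. We study the \emph{node-weighted} problem, where vertices have costs as well as edges. Polylogarithmic competitive ratios are known for it when $k=1$. To the best of our knowledge, no such ratio was known for any $k\geq 2$.

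In this paper, we give randomized online algorithms for every $k$, which run in expected polynomial time and meet all requirements exactly. For edge-disjoint paths the competitive ratio is $O(k^2\log^6 n)$, where $n$ is the number of vertices. For internally vertex-disjoint paths it is $O(k^4\log^{13} n)$. In particular, both problems have a polylogarithmic competitive ratio for every constant $k$.
\end{abstract}

\section{Introduction}

A network that must keep working after failures needs several disjoint routes between its users. In the \emph{survivable network design problem} (SNDP) we are given a graph with costs, and requests of the form $(s,t,r)$. The goal is to buy a cheapest subgraph that has $r$ disjoint $s$--$t$ paths for each request. We denote the largest requirement by $k$. The problem is well studied offline. With edge costs, there is a 2-approximation for edge-disjoint paths \cite{jain} and an $O(k^3\log n)$-approximation for vertex-disjoint paths \cite{ck}. The \emph{node-weighted} problem, in which vertices also have costs, contains set cover already for $k=1$ \cite{kr}. For it, Nutov gave approximation ratios of $O(k\log n)$ for edge-disjoint paths \cite{nutov10} and $O(k^4\log^2 n)$ for vertex-disjoint paths \cite{nutov12}.

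Requests, however, often arrive over time, and purchases cannot be undone. For $k=1$ this online problem is well understood. With edge costs the competitive ratio is $\Theta(\log n)$ \cite{iw,bc}. Vertex costs took twenty years longer. Naor, Panigrahi and Singh \cite{nps} gave the first polylogarithmic ratio, Hajiaghayi, Liaghat and Panigrahi \cite{hlp} handled arbitrary pairs in polynomial time, and Borst, Eli\'a\v{s} and Venzin \cite{bev} reached a ratio of $O(\log^2 n)$.

For $k\geq 2$, all the online results that we know of assume that only edges have costs. Gupta, Krishnaswamy and Ravi \cite{gkr} gave an $\widetilde O(k\log^3 n)$-competitive algorithm for edge-disjoint paths. The factor $k$ can be avoided by providing fewer paths than requested \cite{dehls,hs}. For vertex-disjoint paths there is a bicriteria algorithm for a single source \cite{nps}. Recently, Long, Mahabadi and Tarnawski \cite{lmt} solved the case $k=2$, and the case where a $(k-1)$-connected spanning subgraph is given for free.

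The algorithms of \cite{gkr,hs}, and the algorithm of \cite{lmt} for $k=2$, use a random low-stretch spanning tree, which lets each edge pay for its fundamental cycle. This accounting fails with vertex costs. A vertex is paid for once, and may then serve any number of neighbors that lie in different parts of the tree. This leaves the question of whether node-weighted SNDP has a polylogarithmic competitive ratio, even for two edge-disjoint paths. We answer it for every constant $k$.

\subsection{Our contributions}

Our first result is for edge-disjoint paths.

\begin{restatable}{theorem}{edgeThm}\label{thm:edge}
Online node-weighted SNDP with edge-disjoint paths has a randomized algorithm with competitive ratio $O(k^2\log^6 n)$ and expected polynomial running time.
\end{restatable}

This extends the results of \cite{nps,hlp,bev} from $k=1$ to all $k$, and the result of \cite{gkr} from edge costs to vertex costs, in both cases with a larger ratio. The algorithm always meets all the requirements, it does not need to know $k$ in advance, and its running time is polynomial also when $k$ is large. We then show that the same approach tolerates failures of vertices.

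\begin{restatable}{theorem}{vertexThm}\label{thm:vertex}
Online node-weighted SNDP with internally vertex-disjoint paths has a randomized algorithm with competitive ratio $O(k^4\log^{13} n)$ and expected polynomial running time.
\end{restatable}

The dependence on $k$ is the same as in the offline algorithm of \cite{nutov12}. Some dependence on $k$ is necessary even with edge costs alone, the special case asked about in \cite{lmt}: without a bound on $k$, every online algorithm has ratio $2^{\Omega(\sqrt{\log n})}$ \cite{lmt}. Offline, the problem is hard to approximate within $k^{\Omega(1)}$ \cite{cck}.

\subsection{Additional related work}

\textbf{Covering cuts:} Cuts are also covered by sampling in the distributed algorithm of Dory \cite{dory} for $k$-edge-connected spanning subgraphs, which we discuss in Section \ref{sec:frame}. In the online setting, the idea of buying enlarged objects so that few cuts remain to be covered is due to \cite{gkr}, and it is also used in \cite{hs}. Our multiplicative updates follow Alon et al.\ \cite{aaabn}, and our rounding is a two-level online form of the rounding for group Steiner trees \cite{gkrv,aaabn}.

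\medskip\noindent\textbf{Online augmentation:} When a connected or highly connected spanning subgraph is given for free and edges have costs, raising the edge connectivity of arriving pairs by one has ratio $O(\log n)$ \cite{nuw,gs,ghl}.

\medskip\noindent\textbf{Fault-tolerant structures:} The hierarchy in Section \ref{sec:vertex} is a version, with lengths, of the low-degree hierarchy of Duan and Pettie \cite{dp}. Related hierarchies for distances appear in \cite{dgr}. Storing $k$ neighbors of each component is an idea from the connectivity labels of Parter, Petruschka and Pettie \cite{ppp}. We build our hierarchy from the greedy spanner \cite{addjs} and exponential lengths \cite{aafpw}, in the spirit of length-constrained expander decompositions \cite{hht}, and from Bartal's ball carving \cite{bartal}. The counting in Lemma \ref{lem:sparse} is the blocking set argument of Bodwin and Patel \cite{bp}, applied to colored edges as in \cite{pst}. We prove all these ingredients in the form that we need.

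\subsection{Preliminaries}\label{sec:pre}

\textbf{Problem definition:} The input is a simple undirected graph with non-negative rational costs on its vertices and edges. A request $(s,t,r)$, with $s\neq t$, is \emph{served} if the bought subgraph has $r$ paths between $s$ and $t$. The paths must be edge-disjoint in the \emph{edge version}, and internally vertex-disjoint in the \emph{vertex version}. An edge can be used only if both its endpoints are bought. We assume that the whole graph serves every request.

\medskip\noindent\textbf{The online model:} The graph is known in advance, and each request must be served when it arrives. The request sequence does not depend on the random choices of the algorithm. An algorithm has competitive ratio $\rho$ if its expected cost is at most $\rho\cdot\OPT$, where $\OPT$ is the least cost of serving all the requests. We allow the algorithm to sample real numbers.

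\medskip\noindent\textbf{Failure sets:} We subdivide every edge and move its cost to the new vertex. This changes $\log n$ by a constant factor. From now on $G=(V,E)$ is the subdivided graph, $n=|V|$, and only vertices have costs, denoted by $c(v)$. The cost of a set or a path is the total cost of its vertices. A solution is a set $A\subseteq V$, and it provides the induced subgraph $G[A]$.

A \emph{failure set} for $s,t$ is a set $F\subseteq E$ in the edge version, and a set $F\subseteq V\setminus\{s,t\}$ in the vertex version. Requested vertices are now non-adjacent. Hence, by Menger's theorem, $A$ serves $(s,t,r)$ if and only if $s$ and $t$ are connected in $G[A]-F$ for every failure set $F$ with $|F|<r$. If $s,t\in A$ and the request is not served, a maximum flow computation finds a violating $F$. A \emph{scenario} is a triple $\sigma=(s,t,F)$ where $F$ is a failure set and $|F|<k$. There are $n^{O(k)}$ scenarios.

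\medskip\noindent\textbf{Roadmap:} Section \ref{sec:tech} outlines the approach. Section \ref{sec:alg} gives an online algorithm that uses a structure we call an anchor system. Sections \ref{sec:edge} and \ref{sec:vertex} construct this structure for the two versions. Section \ref{sec:disc} lists open questions.

\section{Technical overview}\label{sec:tech}

We will group vertices by their costs, and we would like to have only $O(\log n)$ groups. A standard reduction allows this.

\begin{claim}\label{cl:normal}
It is enough to prove Theorems \ref{thm:edge} and \ref{thm:vertex} when $k$ is known in advance and all costs are integers in $[1,n^3+1]$.
\end{claim}

\begin{proof}
We send the requests with $2^{i-1}<r\leq 2^i$ to a copy of the algorithm with $k=2^i$. The optimum of each copy is at most $\OPT$, and the ratios form a geometric series. So we may assume that $k$ is known.

For a request, let $b$ be the smallest value such that the vertices of cost at most $b$ serve it. If $b=0$, we buy these vertices. Otherwise, we put the request in the class $i\in\mathbb Z$ for which $n^{i-1}<b\leq n^i$, and we run a separate copy for each class. The optimum of a non-empty class satisfies $n^{i-1}<\OPT_i\leq n^{i+1}$. Hence its copy can delete all vertices of cost more than $n^{i+1}$, and replace every other cost by $\lfloor c(v)/n^{i-2}\rfloor+1$. Measured in units of $n^{i-2}$, no cost decreases. The optimum grows by at most $n$ units, which is less than $\OPT_i$.

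If $i^*$ is the largest non-empty class, then $\OPT>n^{i^*-1}$. This gives $\sum_i\OPT_i\leq 3\,\OPT+\sum_{i\leq i^*-3}n^{i+1}\leq 4\,\OPT$.
\end{proof}

We make these assumptions in the rest of the paper. The graph may now be disconnected, and $n$ is an upper bound on its number of vertices.

\subsection{General framework}\label{sec:frame}

Dory \cite{dory} treats connectivity as a set cover problem whose elements are cuts. Her algorithm for general $k$ rests on two facts. First, if there are few cuts to cover, then one can sample edges with geometrically growing probabilities, without knowing how many candidates each cut has, and apply a union bound over the cuts. Second, the sampled edges can be thinned to a forest that covers the same cuts. In her setting there are few cuts because they are the minimum cuts of a connected graph.

In our setting there are exponentially many cuts, and independent sampling fails. For example, a fractional solution may spread over many long disjoint paths, and a sample contains none of them in full. We change the objects that are sampled, so that analogues of both facts hold.

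\medskip\noindent\textbf{Few cuts.} Each vertex $v$ gets a random \emph{scale} $\ell(v)$, where $2^{\ell(v)}$ is not much larger than $c(v)$ in expectation. It also gets an \emph{anchor}, a set of vertices that costs about $2^{\ell(v)}$ and that we buy together with $v$. In each scenario there is a set of only $\widetilde O(k)$ \emph{portals}, and each surviving vertex is of one of two kinds. It is either \emph{exposed}, and then its anchor joins it to a portal, or \emph{hidden} inside a region of small diameter that no failure touches. We cover only the cuts between portals, and there are $2^{\widetilde O(k)}$ of them.

\medskip\noindent\textbf{Thinning.} We cover these cuts by \emph{links}. A link is an edge, or a shortcut through a region of small diameter, and its price is determined by its cheaper endpoint. The main step is to show that a cheap cover exists. We cannot afford all the links between vertices of an optimal solution, since there may be quadratically many. We therefore thin them by a fault-tolerant form of the forest argument. Thinning may send a path through hidden vertices, and bypassing hidden vertices creates new links that must be thinned again. The process ends because each bypass moves to a strictly larger scale.

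\medskip\noindent\textbf{Sampling.} The more expensive endpoint of a link is shared by many links, so we sample in two levels: first that endpoint, and then its links. To find cuts whose probabilities should grow, we examine fresh samples that are never bought. This keeps the probabilities independent of the sample that we do buy.

\subsection{Edge connectivity}

At each scale we delete a few random vertices, so that the rest of the graph breaks into clusters of small diameter. The anchor of a vertex is a path to the center of its cluster. If a failed edge breaks this path, we still reach an endpoint of that edge. So the portals are the endpoints of failed edges, the requested pair, and the centers of their clusters.

\subsection{Vertex connectivity}

One failed vertex can break a cluster into many parts, so the last argument gives too many portals. We replace the paths to the center by paths in an auxiliary graph, whose edges are routed in $G$ with low congestion. Vertices that prevent such a routing are set aside and handled in the next step. Their number is halved in each step, so $O(\log n)$ steps are enough.

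\section{From anchors to an online algorithm}\label{sec:alg}

We first define the structure that the algorithm uses.

\begin{definition}\label{def:anchor}
An \emph{anchor system} with parameters $(\alpha,a,\Lambda,q)$ is a random structure that consists of the following.
\begin{enumerate}[(a)]
\item A \emph{scale} $\ell(v)\in\{0,\dots,J\}$ for each vertex $v$, where $J=O(\log n)$ and $\mathbb E[2^{\ell(v)}]\leq\alpha\, c(v)$. We denote by $G_j$ the subgraph induced by the vertices of scale at most $j$.
\item A list of vertex sets called \emph{clusters}, such that each vertex is in at most $\Lambda$ of them.
\item A list of polynomially many vertex sets called \emph{cells}. Each cell $X$ comes with a scale $j$ and a cluster $\Gamma(X)\supseteq X$. The set $X$ induces a connected subgraph of $G_j$, and any two vertices of $\Gamma(X)$ are joined in $G[\Gamma(X)]$ by a path of cost at most $2^j$.
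\item An \emph{anchor} $\Anc(v)\subseteq V$ for each vertex $v$, which contains $v$ and costs at most $a\cdot 2^{\ell(v)}$.
\end{enumerate}
In a scenario $\sigma=(s,t,F)$, the \emph{marked} vertices are $s$, $t$, the vertices in $F$, and the endpoints of the edges in $F$. A cluster is \emph{hit} if it contains a marked vertex. A cell $X$ is \emph{safe} if $\Gamma(X)$ is not hit. A vertex $v\notin F$ is \emph{hidden} if its component in $G_{\ell(v)}-F$ is a safe cell of scale $\ell(v)$, and it is \emph{exposed} otherwise. We require the following.
\begin{enumerate}[(a)]
\setcounter{enumi}{4}
\item For every scenario $\sigma$ we can compute in polynomial time a set $Q_\sigma\subseteq V\setminus F$ of at most $q$ \emph{portals}, which includes $s$ and $t$, such that each exposed vertex $v$ is connected to a portal in $G[\Anc(v)]-F$.
\end{enumerate}
\end{definition}

The parameters are integers bounded by a polynomial in $n$. A scenario has at most $2k$ marked vertices. The vertices $s$ and $t$ are exposed, since a safe cell has no marked vertex. For each exposed $v$ we fix a portal $h_\sigma(v)$ as in (e), with $h_\sigma(s)=s$ and $h_\sigma(t)=t$.

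Let $\tau=k\Lambda$ in the edge version, and $\tau=k^2\Lambda$ in the vertex version. In this section we prove the following.

\begin{restatable}{theorem}{frameThm}\label{thm:frame}
If an anchor system with parameters $(\alpha,a,\Lambda,q)$ can be sampled in expected polynomial time, then there is an online algorithm with expected polynomial running time and competitive ratio $O\big(\alpha\, a\,\tau\,(q+k\log n)\log^2 n\big)$.
\end{restatable}

\subsection{Links and cuts}

A \emph{link} $e$ joins two distinct vertices $v,w$, and its scale is $\ell(e)=\min\{\ell(v),\ell(w)\}$. Its \emph{owner} is the endpoint of larger scale, with ties broken by id. There are two types of links.
\begin{itemize}
\item Each edge $\{v,w\}$ of $G$ is a \emph{direct link}. Its \emph{color} is the edge itself, and we set $\Path(e)=\emptyset$.
\item Each cell $X$ of scale smaller than $\min\{\ell(v),\ell(w)\}$ that contains a neighbor of $v$ and a neighbor of $w$ gives a \emph{link through $X$}. Its color is the cluster $\Gamma(X)$. We fix two such neighbors, and let $\Path(e)$ be the vertex set of a path between them in $G[\Gamma(X)]$ of cost at most $2^{\ell(e)}$.
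\end{itemize}
There are polynomially many links. In a scenario $\sigma$, a color is \emph{dead} if it is a failed edge or a hit cluster. There are at most $k+2k\Lambda\leq 3k\Lambda$ dead colors. A link is \emph{alive} if its endpoints are not in $F$ and its color is not dead.

The endpoints $v,w$ of an alive link $e$ are connected in $G[\{v,w\}\cup\Path(e)]-F$. This is clear for a direct link. For a link through $X$, it holds because $\Gamma(X)$ contains no failed vertex and no endpoint of a failed edge.

\begin{definition}
Let $\sigma=(s,t,F)$ be a scenario, and let $Y\subseteq Q_\sigma$ contain $s$ but not $t$. The \emph{cut} $R(\sigma,Y)$ is the set of alive links whose endpoints $v,w$ are both exposed, and for which exactly one of $h_\sigma(v),h_\sigma(w)$ is in $Y$. A set of links \emph{covers} a cut if it contains one of its links.
\end{definition}

The number of cuts is at most $\nu=n^{O(k)}2^q$. We next show that these are the only cuts that matter.

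\begin{claim}\label{cl:cut}
Let $L$ be a set of links. Let $A$ contain $s$, $t$, and the set $\Anc(v)\cup\Anc(w)\cup\Path(e)$ for each $e\in L$ with endpoints $v,w$. If $s$ and $t$ are disconnected in $G[A]-F$ for a scenario $\sigma=(s,t,F)$, then we can find in polynomial time a cut $R(\sigma,Y)$ that $L$ does not cover.
\end{claim}

\begin{proof}
Let $Y$ be the set of portals that are reachable from $s$ in $G[A]-F$. Then $s\in Y$ and $t\notin Y$. Suppose that $e\in L\cap R(\sigma,Y)$ has endpoints $v,w$. In $G[A]-F$, the anchors connect $v$ to $h_\sigma(v)$ and $w$ to $h_\sigma(w)$, and $v$ is connected to $w$ since $e$ is alive. So either both portals are in $Y$ or neither is, a contradiction.
\end{proof}

\subsection{The algorithm}

The \emph{items} are the vertices and the links. Their \emph{prices} are $p(v)=a\cdot2^{\ell(v)}$ and $p(e)=2a\cdot 2^{\ell(e)}$. The price of a vertex pays for its anchor. The price of a link pays for $\Path(e)$ and for the anchor of the endpoint that is not its owner.

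Let $N$ be the number of items and let $P$ be the largest price. Both are polynomial in $n$, so $\lambda=\lceil\log_2(NP)\rceil=O(\log n)$. We set
\[
T=NP\lambda+kn^2,\qquad M=2T\,c(V),\qquad \beta=\lceil 2\ln(2TM\nu\, c(V))\rceil=O(q+k\log n).
\]

\noindent\textbf{Weights.} Each item $u$ has a weight $z_u$, which is initially $1/(NP)$. For a cut $R$, let $R_v$ be the set of its links that are owned by $v$, and let $z(R_v)=\sum_{e\in R_v}z_e$. The \emph{value} of $R$ is
\[
\val(R)=\sum_{v\in V}\min\{z_v,\,z(R_v)\}.
\]
To \emph{raise} an item $u$ means to multiply $z_u$ by $1+1/p(u)$. An \emph{update} on $R$ does the following for each vertex $v$: if $z_v\leq z(R_v)$ it raises $v$, and otherwise it raises all the links in $R_v$.

\medskip\noindent\textbf{Seeds.} A \emph{trial} gives each item $u$ an independent uniform number $\theta_u\in[0,1]$. It selects a vertex $v$ if $\theta_v\leq z_v$. It selects a link $e$ with owner $v$ if it selects $v$ and $\theta_v\theta_e\leq z_e$. A \emph{seed} $\theta$ consists of $\beta$ independent trials, and it selects an item if one of them does.

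Let $A(z,\theta)$ consist of the anchors of the selected vertices, and of $\Path(e)$ and the anchors of both endpoints for each selected link $e$. The owner of a selected link is selected, so the cost of $A(z,\theta)$ is at most the total price of the selected items. For a fixed seed, $A(z,\theta)$ only grows when weights grow.

\medskip
At the beginning we sample the anchor system and one \emph{main seed} $\theta^*$. We ignore a request that is identical to an earlier one. Any other request $(s,t,r)$ is handled as follows.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\begin{enumerate}
\item Draw $M$ new \emph{test seeds}. If $A(z,\theta)\cup\{s,t\}$ serves the request for each test seed $\theta$, go to Line \ref{ln:buy}. \label{ln:test}
\item Take a test seed $\theta$ that fails, and find a failure set $F$ with $|F|<r$ that separates $s$ from $t$ in $G[A(z,\theta)\cup\{s,t\}]$. By Claim \ref{cl:cut}, find a cut $R$ of the scenario $(s,t,F)$ that is not covered by the links that $\theta$ selects. \label{ln:find}
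\item If $\val(R)<1$, perform an update on $R$ and return to Line \ref{ln:test}. \label{ln:update}
\item Buy $A(z,\theta^*)\cup\{s,t\}$. \label{ln:buy}
\item If the request is still not served, buy all of $V$. \label{ln:all}
\end{enumerate}
}}
\medskip

By Line \ref{ln:all}, each request is served when its handling ends. Note that Lines \ref{ln:test}--\ref{ln:update} never look at $\theta^*$ or at the vertices bought so far.

\subsection{Existence of a cheap cover}

Fix the anchor system, and let $U$ be an optimal solution for the request sequence. We say that a link is \emph{inside} $U$ if both its endpoints are in $U$. We show that a cheap set of such links covers every cut that the algorithm can find. This set is used only in the analysis.

We scan the links inside $U$ in non-increasing order of scale, starting with $L^*=\emptyset$. We add a link $e$ to $L^*$ if there is a scenario $\sigma_e$ in which $e$ is alive, but its endpoints are not connected by the alive links that are already in $L^*$. The order of the scan gives the following.

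\begin{claim}\label{cl:replace}
If a link $e$ inside $U$ is alive in a scenario, then its endpoints are connected by a path of links of $L^*$ that are alive in this scenario and have scale at least $\ell(e)$.
\end{claim}

\begin{proof}
If $e\in L^*$, it is such a path itself. Otherwise, a path of alive links existed when $e$ was scanned, and all the links scanned before $e$ have scale at least $\ell(e)$.
\end{proof}

We first bound the price of $L^*$.

\begin{lemma}\label{lem:sparse}
The total price of the items in $U\cup L^*$ is $O(a\tau)\sum_{v\in U}2^{\ell(v)}$.
\end{lemma}

\begin{proof}
Let $U_j$ and $L_j$ be the vertices of $U$ and the links of $L^*$ of scale at least $j$. The endpoints of links of $L_j$ are in $U_j$. We show that $|L_j|\leq 48\tau|U_j|$.

Let $\kappa=3k\Lambda$. Let $\pi=1$ in the edge version, and $\pi=1/(2k)$ in the vertex version. Keep each color with probability $1/(2\kappa)$ and each vertex of $U_j$ with probability $\pi$, all independently. A link $e\in L_j$ \emph{survives} if its endpoints and its color are kept, and no failed vertex or dead color of $\sigma_e$ is kept. Since $e$ is alive in $\sigma_e$, these conditions concern different vertices and colors. With probability at least $1/2$ no dead color is kept, and with probability at least $1/2$ no failed vertex is kept. Hence $e$ survives with probability at least $\pi^2/(8\kappa)$.

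The surviving links form a forest. Suppose that they contain a cycle, possibly of two parallel links, and let $e$ be the link of the cycle that was added last. The other links of the cycle have kept endpoints and kept colors, so they are alive in $\sigma_e$. They connect the endpoints of $e$, which contradicts the choice of $\sigma_e$.

A forest has at most as many links as vertices. Taking expectations, $|L_j|\cdot\pi^2/(8\kappa)\leq\pi|U_j|$. This gives $|L_j|\leq 8\kappa|U_j|/\pi\leq48\tau|U_j|$. It follows that
\[
\sum_{e\in L^*}2^{\ell(e)}\leq\sum_{j=0}^J2^j|L_j|\leq48\tau\sum_{j=0}^J2^j|U_j|\leq96\tau\sum_{v\in U}2^{\ell(v)},
\]
and the lemma follows from the definition of the prices.
\end{proof}

Cuts contain only links between exposed vertices. The next claim lets us bypass the hidden ones.

\begin{claim}\label{cl:leave}
Fix a scenario $(s,t,F)$, and let $K$ be a component of $G_j-F$. If an alive link joins $u\in K$ to $v\notin K$, then $\ell(v)>j$ and $v$ has a neighbor in $K$.
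\end{claim}

\begin{proof}
We show that $v$ is joined to $K$ by an edge of $G-F$. Since $K$ is a component of $G_j-F$ and $v\notin K$, this implies that $\ell(v)>j$.

For a direct link, the link is such an edge. Otherwise, the link goes through a safe cell $X$ of scale smaller than $\ell(u)\leq j$. No vertex of $X$ is marked. So $X$ is connected in $G_j-F$, and the edges from $u$ and from $v$ to $X$ do not fail. The first of these edges shows that $X\subseteq K$, and the second is the edge that we need.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\sigma=(s,t,F)$ be a scenario such that $s$ and $t$ are connected in $G[U]-F$. Then $L^*$ covers every cut $R(\sigma,Y)$.
\end{lemma}

\begin{proof}
We maintain a walk from $s$ to $t$ that consists of alive links inside $U$. Initially it is a path in $G[U]-F$, viewed as a sequence of direct links. We process the scales $j=0,\dots,J$ in order, so that the following holds after scale $j$:
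\begin{quote}
Every link of the walk of scale at most $j$ is in $L^*$, and every vertex of the walk of scale at most $j$ is exposed.
\end{quote}
Assume that this holds for all scales smaller than $j$. We process scale $j$ in two steps.

\emph{Step 1: thinning.} We replace each link of scale $j$ by the path from Claim \ref{cl:replace}. All the new links and vertices have scale at least $j$, so the smaller scales are not affected. Now all the links of scale at most $j$ are in $L^*$.

\emph{Step 2: bypassing.} Suppose that the walk has a hidden vertex of scale $j$, and let $K$ be its component in $G_j-F$. Then $K$ is a safe cell of scale $j$, and in particular $s,t\notin K$. Consider a maximal part of the walk whose vertices are all in $K$, and let $v$ and $w$ be the vertices just before and just after it. By Claim \ref{cl:leave}, both have scale larger than $j$ and a neighbor in $K$. If $v=w$, we remove the closed walk between these two visits. Otherwise, there is a link between $v$ and $w$ through $K$. It is inside $U$, it is alive since $K$ is safe, and its scale is larger than $j$. We replace the part of the walk from $v$ to $w$ by this link.

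We repeat Step 2 until no hidden vertex of scale $j$ remains. Each repetition removes vertices from the walk, adds no vertex, and adds no link of scale at most $j$. Hence the required property holds after scale $j$.

After scale $J$, all the links of the walk are in $L^*$ and all its vertices are exposed. The portal of its first vertex is $s\in Y$, and the portal of its last vertex is $t\notin Y$. So one of its links is in $R(\sigma,Y)$.
\end{proof}

\subsection{Competitive ratio analysis}

Let $P^*$ be the total price of $U\cup L^*$. We first bound the weights in terms of $P^*$.

\begin{lemma}\label{lem:weights}
For any choice of the test seeds, Line \ref{ln:test} is executed at most $T$ times in total, and at the end $\sum_up(u)z_u\leq1+\lambda P^*$.
\end{lemma}

\begin{proof}
Initially the sum is at most $1$. An update on $R$ increases it by the total weight of the raised items, which is $\val(R)<1$. In particular, an item is raised only when its weight is less than $1$. Since $(1+1/p)^p\geq2$ for $p\geq1$, an item $u$ is raised at most $\lambda p(u)$ times.

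The cut $R$ belongs to a scenario $(s,t,F)$ with $|F|<r$ for a request $(s,t,r)$. As $U$ serves this request, Lemma \ref{lem:cover} gives a link $e\in L^*\cap R$. The update raises either $e$ or its owner, which is in $U$. Hence there are at most $\lambda P^*\leq NP\lambda$ updates, which bounds the sum.

Each execution of Line \ref{ln:test} is either followed by an update or is the last one for its request. There are at most $kn^2$ different requests, so there are at most $T$ executions.
\end{proof}

We next analyze a random seed.

\begin{lemma}\label{lem:seed}
Fix weights $z$ that are all at least $1/(NP)$, and let $\theta$ be a random seed.
\begin{enumerate}
\item The expected cost of $A(z,\theta)$ is at most $\beta(1+\lambda)\sum_up(u)z_u$.
\item With probability at least $1-\nu e^{-\beta/2}$, the selected links cover all the cuts of value at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
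Consider one trial. It selects a vertex $v$ with probability at most $z_v$. The product of two independent uniform numbers is at most $y\leq1$ with probability $y(1+\ln(1/y))$. So the trial selects a link $e$ with probability at most $(1+\lambda)z_e$. Summing over items and trials proves the first part.

Let $R$ be a cut with $\val(R)\geq1$, and let $m_v=\min\{1,z_v,z(R_v)\}$. Then $\sum_vm_v\geq1$. With probability $m_v$ we have $0<\theta_v\leq m_v$. Given such a value of $\theta_v$, the vertex $v$ is selected, and the probability that no link of $R_v$ is selected is
\[
\prod_{e\in R_v}\big(1-\min\{1,z_e/\theta_v\}\big)\leq \exp\big(-z(R_v)/\theta_v\big)\leq \exp(-1).
\]
Hence a link of $R_v$ is selected with probability at least $m_v/2$. These events are independent for different owners $v$, so the trial misses $R$ with probability at most $\exp(-\sum_vm_v/2)\leq \exp(-1/2)$. The second part follows from the independence of the trials and a union bound over the cuts.
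\end{proof}

\begin{lemma}\label{lem:fallback}
The probability that the algorithm ever buys all of $V$ in Line \ref{ln:all} is at most $1/c(V)$.
\end{lemma}

\begin{proof}
Fix $i\leq T$, and condition on the anchor system and on the test seeds of the first $i-1$ executions of Line \ref{ln:test}. This determines whether there is an $i$th execution, and if so it determines its request and its weights $z$. Under this conditioning, $\theta^*$ and the $M$ new test seeds are independent and identically distributed. We say that a seed $\theta$ \emph{succeeds} if $A(z,\theta)\cup\{s,t\}$ serves the request, and we define two bad events.

The first is that some new test seed misses a cut of value at least $1$. By Lemma \ref{lem:seed}, its probability is at most $M\nu e^{-\beta/2}$. The second is that all the new test seeds succeed but $\theta^*$ does not. If a seed fails with probability $f$, this event has probability $f(1-f)^M\leq1/M$.

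Suppose that the algorithm buys all of $V$ for some request, and consider the last execution of Line \ref{ln:test} for this request. If all its test seeds succeeded, the second bad event occurred. Otherwise, the cut found in Line \ref{ln:find} had value at least $1$, and the first bad event occurred. By a union bound and the choice of $M$ and $\beta$, the probability is at most $T(1/M+M\nu e^{-\beta/2})\leq1/c(V)$.
\end{proof}

We can now bound the total cost. Let $z$ be the final weights. Since weights only grow, Line \ref{ln:buy} buys only requested vertices and vertices of $A(z,\theta^*)$. The requested vertices cost at most $\OPT$. The weights $z$ are independent of $\theta^*$. Hence, by Lemmas \ref{lem:weights} and \ref{lem:seed}, for a fixed anchor system the expected cost of $A(z,\theta^*)$ is $O(\beta\lambda^2P^*)$.

The set $U$ does not depend on the anchor system. So Lemma \ref{lem:sparse} and Definition \ref{def:anchor}(a) give $\mathbb E[P^*]=O(\alpha\,a\,\tau)\,\OPT$. By Lemma \ref{lem:fallback}, the expected cost of Line \ref{ln:all} is at most $1\leq\OPT$. Finally, $T$, $M$, $N$ and $\beta$ are polynomial in $n$, and the algorithm never enumerates scenarios or cuts. This shows the following.

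\frameThm*

\section{Edge connectivity}\label{sec:edge}

In this section we construct an anchor system for edge failures. The two tools in Section \ref{sec:dec} are also used in Section \ref{sec:vertex}.

\subsection{The decomposition}\label{sec:dec}

Let $\gamma=2\ln(4n)$. Given positive vertex lengths $y_v$, the \emph{length} of a path is the sum of $y_v$ over all its vertices.

\begin{lemma}\label{lem:carve}
We can sample in expected polynomial time a set $D\subseteq V$ and a partition of $V\setminus D$ into parts, with the following properties.
\begin{enumerate}
\item No edge joins two different parts.
\item Each part has a \emph{center}, which is joined to every vertex of the part by a path of length at most $1/2$ inside the part.
\item $\Pr[v\in D]\leq2\gamma y_v$ for every vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $W=V$, and repeat the following while $W\neq\emptyset$. Pick a vertex $x\in W$, and let $d(v)$ be the least length of an $x$--$v$ path in $G[W]$. Draw a radius $\xi$ from the exponential distribution with rate $\gamma$. The vertices with $d(v)\leq\xi$, if there are any, form a part with center $x$. The vertices with $d(v)-y_v\leq\xi<d(v)$ are added to $D$. Both sets are removed from $W$.

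The vertex $x$ is always removed, so there are at most $n$ rounds. If $u$ is in the new part and $v\in W$ is its neighbor, then $d(v)-y_v\leq d(u)\leq\xi$, so $v$ is removed as well. This proves the first property. A shortest path from $x$ to a vertex of the part stays inside the part, and has length at most $\xi$.

Condition on the earlier rounds and on the event that $v$ is removed in the current round, which is the event $\xi\geq d(v)-y_v$. Since the exponential distribution is memoryless, $v$ is added to $D$ with probability $1-e^{-\gamma y_v}\leq\gamma y_v$. Each vertex is removed once, so $\Pr[v\in D]\leq\gamma y_v$.

Some radius exceeds $1/2$ with probability at most $ne^{-\gamma/2}=1/4$. In this case we start again. This gives the second property, and it increases each probability by a factor of less than $2$.
\end{proof}

The next claim turns random deletions into scales.

\begin{claim}\label{cl:scales}
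Let $\mu\geq1$ be at most polynomial in $n$. Suppose that for each $j\geq0$ we have a procedure that samples a set $Z_j\subseteq V$ with $\Pr[v\in Z_j]\leq\mu\,c(v)/2^j$ for all $v$. Then we can choose $J=O(\log n)$, an outcome of the procedure for each $j\leq J$, and scales $\ell(v)\in\{0,\dots,J\}$, such that $G_j$ has no vertex of $Z_j$, and $\mathbb E[2^{\ell(v)}]=O(\mu\log n)\,c(v)$.
\end{claim}

\begin{proof}
Let $J=\lceil\log_2(2\mu\,c(V))\rceil$, and run the procedures for $j=0,\dots,J$ independently. The set $Z_J$ is empty with probability at least $1/2$, and we repeat its procedure until this happens. Let $\ell(v)=1+\max\{j:v\in Z_j\}$, or $\ell(v)=0$ if there is no such $j$. Then each vertex of $Z_j$ has scale larger than $j$. Since $c(v)\geq1$,
\[
\mathbb E[2^{\ell(v)}]\leq1+\sum_{j<J}2^{j+1}\Pr[v\in Z_j]\leq(1+2J\mu)\,c(v).\qedhere
\]
\end{proof}

\subsection{The anchors}

For each $j$, we apply Lemma \ref{lem:carve} with the lengths $y_v=c(v)/2^j$, and we let $Z_j$ be the set $D$. We define the scales by Claim \ref{cl:scales}, with $\mu=2\gamma$.

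The \emph{clusters} of scale $j$ are the parts of this partition. The \emph{cells} of scale $j$ are the components of $G_j$. Since $G_j$ avoids $Z_j$, each cell $X$ lies in one cluster of its scale, and this is $\Gamma(X)$. The \emph{anchor} of $v$ is a path of cost at most $2^{\ell(v)}$ from $v$ to the center of its cluster of scale $\ell(v)$.

\begin{lemma}\label{lem:edge}
In the edge version, this is an anchor system with $\alpha=O(\log^2n)$, $a=1$, $\Lambda=O(\log n)$ and $q=O(k\log n)$.
\end{lemma}

\begin{proof}
Properties (a)--(d) follow from Lemma \ref{lem:carve} and Claim \ref{cl:scales}, as each vertex is in at most one cluster of each scale. For (e), let $Q_\sigma$ consist of the marked vertices and the centers of the hit clusters. Its size is at most $2k(J+2)$.

Let $v$ be exposed, and let $X$ be its cell of scale $\ell(v)$. If $X$ were safe, no failed edge would touch it. It would then be the component of $v$ in $G_{\ell(v)}-F$, and $v$ would be hidden. Hence $\Gamma(X)$ is hit, and its center is a portal. Follow the anchor from $v$ until the first portal. No failed edge is used on the way, because both endpoints of a failed edge are portals.
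\end{proof}

Here $\tau=O(k\log n)$. Theorem \ref{thm:frame} and Claim \ref{cl:normal} now give the following.

\edgeThm*

\section{Vertex connectivity}\label{sec:vertex}

In this section we construct an anchor system for vertex failures. We first describe one step of the hierarchy, and then use the hierarchy to define the anchors. Let $g=2\lceil\log_2n\rceil$.

\subsection{One step of the hierarchy}

\begin{lemma}\label{lem:step}
Let $j\geq0$ and let $B\subseteq V$ be non-empty. We can sample in expected polynomial time a graph $H$ on the vertex set $B$, sets $Z,B'\subseteq V$, and a partition of $V\setminus(Z\cup B')$ into clusters, with the following properties.
\begin{enumerate}
\item No edge of $G$ joins two different clusters. Any two vertices of a cluster are joined inside it by a path of cost at most $2^j$. \label{p:clusters}
\item Each edge of $H$ has a \emph{route}, which is a path in $G$ between its endpoints of cost at most $2^j$. Each vertex of $G$ is on $O(\log^2n)$ routes. \label{p:routes}
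\item Any two vertices of $B$ in the same cluster are at distance at most $g$ in $H$. \label{p:near}
\item $|B'|\leq|B|/2$, and $\Pr[v\in Z]\leq4\gamma\,c(v)/2^j$ for every vertex $v$. \label{p:small}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(32\gamma)$. Each vertex has a \emph{penalty} $\eta_v$, which is initially $1/(16\gamma n)$, and its length is $y_v=c(v)/2^j+\eta_v$. We start with no edges in $H$, and repeat the following as long as possible. Find two vertices of $B$ that are at distance more than $g$ in $H$, and are joined in $G$ by a path of length at most $1$. Add an edge between them to $H$, with this path as its route. Then multiply the penalty of each vertex of the route by $1+\varepsilon$.

Every route costs at most $2^j$. A vertex joins a route only when its penalty is at most $1$, so it is on $O(\varepsilon^{-1}\log n)=O(\log^2n)$ routes. This proves (\ref{p:routes}).

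We next bound the penalties. The graph $H$ never has a cycle of length at most $g$. If it had $2|B|$ edges, then repeatedly deleting vertices of degree at most $2$ would leave a non-empty subgraph of minimum degree at least $3$. A ball of radius $g/2$ in this subgraph would have at least $1+3(2^{g/2}-1)>n$ vertices, which is impossible. So fewer than $2|B|$ routes are added. Each of them increases the total penalty by at most $\varepsilon$, since its length is at most $1$. At the end,
\[
\sum_v\eta_v\leq\frac1{16\gamma}+2\varepsilon|B|\leq\frac{|B|}{8\gamma}.
\]

Now apply Lemma \ref{lem:carve} with the final lengths, and take its parts as the clusters. Any two vertices of a cluster are joined inside it by a path of length at most $1$. This proves (\ref{p:clusters}). It also proves (\ref{p:near}), since no more edges could be added to $H$.

Put each vertex $v\in D$ in $B'$ with probability $\eta_v/y_v$, and otherwise put it in $Z$. Then $\Pr[v\in B']\leq2\gamma\eta_v$ and $\Pr[v\in Z]\leq2\gamma\,c(v)/2^j$. Hence $\mathbb E[|B'|]\leq|B|/4$, and by Markov's inequality $|B'|\leq|B|/2$ with probability at least $1/2$. We repeat the sampling of the partition, $Z$ and $B'$ until this happens. This at most doubles $\Pr[v\in Z]$, which proves (\ref{p:small}).
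\end{proof}

\subsection{The anchors}

\subsubsection*{(I). Defining the scales}

Fix $j$, and let $B_0=V$. In \emph{step} $i=0,1,\dots$ we apply Lemma \ref{lem:step} to $B_i$. This gives a graph $H_i$, a set $Z^{(i)}$, the next set $B_{i+1}=B'$, and the clusters of step $i$. We stop at the first step $I$ with $B_{I+1}=\emptyset$, so $I\leq\log_2n$.

Let $Z_j=\bigcup_iZ^{(i)}$. Then $\Pr[v\in Z_j]=O(\log^2n)\,c(v)/2^j$, and we define the scales by Claim \ref{cl:scales}. The clusters of the anchor system are those of all steps and all scales. The definitions in (II) and (III) refer to the hierarchy of one scale $j$, which we omit from the notation.

\subsubsection*{(II). Defining the cells}

For a vertex $v$ of $G_j$, let $\rank(v)$ be the largest $i$ with $v\in B_i$. The \emph{cells} of step $i$ are the components of the subgraph of $G_j$ induced by the vertices of rank at most $i$. They have scale $j$.

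A vertex of $G_j$ of rank at most $i$ is in neither $Z^{(i)}$ nor $B_{i+1}$. So by Lemma \ref{lem:step}(\ref{p:clusters}), each cell $X$ of step $i$ lies in one cluster of step $i$, and this is $\Gamma(X)$. For $\rank(v)\leq i\leq I$, we denote by $X_i(v)$ the cell of step $i$ that contains $v$.

A \emph{neighbor} of a cell is a vertex of $G_j$ that is outside the cell and adjacent to it. Each neighbor $b$ of $X_i(v)$ has rank $i'>i$, and it belongs to $X_{i'}(v)$.

\subsubsection*{(III). Defining the stems and the anchors}

In each cluster of step $i$ that meets $B_i$, we choose a vertex of $B_i$ as the \emph{root}. Let $b$ be a vertex of $G_j$ of rank $i$. By Lemma \ref{lem:step}(\ref{p:near}), we can fix a path of at most $g$ edges in $H_i$ from $b$ to the root of $\Gamma(X_i(b))$. The \emph{stem} of $b$ consists of $b$ and the vertices on the routes of these edges. Since $b$ lies in a cluster, $c(b)\leq2^j$, so the stem costs at most $(g+1)2^j$.

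The anchor of a vertex $v$ is defined in the hierarchy of scale $j=\ell(v)$. It contains the stem of $v$. In addition, for each $i$ with $\rank(v)\leq i\leq I$, we choose $k$ neighbors of $X_i(v)$, or all of them if there are fewer. For each chosen neighbor $b$, the anchor contains
\begin{itemize}
\item a path of cost at most $2^j$ inside $\Gamma(X_i(v))$, from $v$ to a vertex of $X_i(v)$ that is adjacent to $b$, and
\item the stem of $b$.
\end{itemize}
The anchor costs at most $\big(g+1+(I+1)k(g+2)\big)2^j=O(k\log^2n)\,2^j$.

\subsubsection*{(IV). Defining the portals}

Fix a scenario $\sigma=(s,t,F)$. We take $s$ and $t$. For every scale and every step $i$, we also take the roots of the hit clusters, and the endpoints of the edges of $H_i$ whose routes meet $F$. The set $Q_\sigma$ consists of those of these vertices that are not in $F$.

Each step of each scale has at most $2k$ hit clusters. By Lemma \ref{lem:step}(\ref{p:routes}), it has $O(k\log^2n)$ routes that meet $F$. There are $O(\log^2n)$ steps in total, so $|Q_\sigma|=O(k\log^4n)$.

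\begin{claim}\label{cl:stem}
Let $b\notin F$ be a vertex of $G_j$ of rank $i$, such that $X_i(b)$ is not safe. Then the stem of $b$ contains a path from $b$ to a portal that avoids $F$.
\end{claim}

\begin{proof}
Follow the fixed path in $H_i$ from $b$, and stop at the root, or just before the first edge whose route meets $F$. The routes used so far avoid $F$, so the vertex where we stop is not in $F$. It is either the root of a hit cluster, or an endpoint of an edge whose route meets $F$. In both cases it is a portal.
\end{proof}

\begin{lemma}\label{lem:vertex}
In the vertex version, this is an anchor system with $\alpha=O(\log^3n)$, $a=O(k\log^2n)$, $\Lambda=O(\log^2n)$ and $q=O(k\log^4n)$.
\end{lemma}

\begin{proof}
Properties (a)--(d) follow from the construction, as each vertex is in at most one cluster and one cell of each step of each scale. It remains to show that the anchor of an exposed vertex $v$ reaches a portal. We work in the hierarchy of scale $j=\ell(v)$, and consider the cells $X_i(v)$ for $\rank(v)\leq i\leq I$. There are two cases.

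\emph{Case 1: none of these cells is safe.} Then Claim \ref{cl:stem} applies to $v$, whose stem is part of its anchor.

\emph{Case 2: some of these cells is safe.} Let $i$ be the largest step for which $X=X_i(v)$ is safe. The cell $X$ is connected in $G_j$ and avoids $F$. If all its neighbors were in $F$, it would be the component of $v$ in $G_j-F$, and $v$ would be hidden. So $X$ has a neighbor outside $F$. The anchor of $v$ uses either all the neighbors of $X$ or $k>|F|$ of them, so some chosen neighbor $b$ is not in $F$.

The anchor contains a path from $v$ to $b$ whose other vertices are in $\Gamma(X)$. This path avoids $F$, since $\Gamma(X)$ is not hit. Let $i'=\rank(b)$. Then $i'>i$ and $X_{i'}(b)=X_{i'}(v)$, and this cell is not safe by the choice of $i$. By Claim \ref{cl:stem}, the stem of $b$ continues the path to a portal while avoiding $F$.
\end{proof}

Here $\tau=O(k^2\log^2n)$. The ratio in Theorem \ref{thm:frame} is therefore
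\[
O\big(\log^3n\cdot k\log^2n\cdot k^2\log^2n\cdot k\log^4n\cdot\log^2n\big)=O(k^4\log^{13}n).
\]
Together with Claim \ref{cl:normal}, this gives the following.

\vertexThm*

\subsection{Remarks}

The same algorithm handles \emph{element connectivity}, where the paths must be edge-disjoint and may share only vertices from a fixed reliable set. The failure sets are then restricted to the other vertices of the subdivided graph. Line \ref{ln:find} is still a maximum flow computation, and the analysis does not change.

Vertex failures cost two more factors of $k$ than edge failures. One comes from the $k$ neighbors in each anchor. The other comes from Lemma \ref{lem:sparse}, where the endpoints of links can fail in addition to their colors.

\section{Discussion}\label{sec:disc}

We showed that online node-weighted SNDP has a competitive ratio polynomial in $k$ and $\log n$, for both edge and vertex connectivity. We do not claim that the exponents are tight, and several questions remain.

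First, with edge costs and edge-disjoint paths the ratio is linear in $k$, up to logarithmic factors \cite{gkr}. Theorem \ref{thm:edge} loses one factor of $k$ in the thinning and another in the union bound over the cuts. It would be interesting to avoid one of them.

Second, for $k=1$ our ratio is $O(\log^6n)$, while $O(\log^2n)$ is known \cite{bev}. We do not know whether $O(\log^2n)$ is possible for every constant $k$.

Finally, we use randomness both for the scales and for the rounding. We leave open whether a deterministic algorithm can achieve a ratio polynomial in $k$ and $\log n$.

\end{document}
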